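# Pseudoholomorphic pairs of pants in ℝ × (S¹ × S²) without gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taubes classified the low-dimensional moduli spaces of pseudoholomorphic curves in the symplectization of an overtwisted contact form on $S^1\times S^2$. This article gives a short proof of the classification. All of the thrice-punctured spheres come from one application of Schauder's fixed point theorem. Their uniqueness and their double points come from the fact that, in a finite cover, two of them meet at most once. No deformation of the almost complex structure, Gromov compactness or gluing is needed.

## 1 Introduction

The aim here is a short proof of Theorems A.1–A.4 of Taubes [T1]. These describe the smallest moduli spaces of pseudoholomorphic subvarieties in $X=\mathbb R\times(S^1\times S^2)$. The geometry is that found near a vanishing circle of a closed self-dual 2-form on a 4-manifold, which is the source of its interest.

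Give $X$ coordinates $(s,t,\theta,\varphi)$, with $t\in\mathbb R/2\pi\mathbb Z$ and $(\theta,\varphi)$ spherical angles. Set $\kappa=\sqrt{3/2}$, $N=(1+3\cos^4\theta)^{1/2}$ and
$$f=e^{-\sqrt6 s}(1-3\cos^2\theta),\qquad h=\sqrt6\,e^{-\sqrt6 s}\cos\theta\sin^2\theta,\qquad g=\sqrt6\,e^{-\sqrt6 s}N .$$
The contact form is $\alpha=-e^{\sqrt6 s}(f\,dt+h\,d\varphi)$, and the almost complex structure is given by
$$J\partial_t=g\,\partial_f,\qquad J\partial_\varphi=g\sin^2\theta\,\partial_h .$$
The group $G=\mathbb R\times T$, with $T=S^1\times S^1$, translates $(s,t,\varphi)$ and preserves $J$.

The circles $\theta=0$ and $\theta=\pi$ are closed Reeb orbits. They are denoted $(+)$ and $(-)$ and called *polar*. The other Reeb orbits have $\theta$ constant and direction
$$R(\theta)=(1-3\cos^2\theta,\ \sqrt6\cos\theta)$$
in the $(t,\varphi)$ torus. The angle $\beta=\arg R(\theta)$ has negative derivative on $(0,\pi)$ and runs from $\beta_0=\pi-\arctan\kappa$ to $-\beta_0$. Call an integer pair $P=(p,p')$ *admissible* if it is nonzero and $|\arg P|<\beta_0$. Equivalently, $p>0$ or $|p'|>\kappa|p|$. A non-polar closed orbit is determined by its *label*, the primitive admissible pair in the direction $R(\theta)$, together with the value of $p't-p\varphi$.

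An *HWZ subvariety* is a nonempty closed set $C\subset X$ that is a $J$-invariant surface off a discrete set, has locally finite area, and has $\int_Cd\alpha<\infty$. The theorems are phrased in the following terms.

* An irreducible $C$ is the image of a proper, generically injective pseudoholomorphic map $u$ from a connected closed Riemann surface with finitely many punctures. In a coordinate $z=e^{-\rho+i\tau}$ at a puncture, $u$ converges exponentially in $\rho$, with all derivatives, to a cover of half of a cylinder $\mathbb R\times\gamma$, with $\gamma$ a closed Reeb orbit. The end is *convex* if $s\to-\infty$ and *concave* if $s\to\infty$. An end covering $m$ times an orbit with label $P$ has label $mP$. The number of convex non-polar ends is $\aleph_C$.
* The integer $I_C$ is the index of the linearized Cauchy–Riemann operator $D$, with the limit orbits free to move. The moduli space $\mathfrak M$ is modeled near $C$ on the zero set of a map from $\ker D$ to $\operatorname{coker}D$. The genus, the discrete data of the ends and $I_C$ are locally constant. Where $D$ is onto, $\mathfrak M$ is a smooth $G$-manifold of dimension $I_C$. The component of $C$ is $\mathfrak M_C$.

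This framework is set up in [T1, §§2–3], and the statements below have no meaning without it. It is taken here as the definition of the objects and is not redeveloped. Nothing else from [T1] or its sequels is assumed. In particular, the index is computed below, and the curves constructed are shown directly to have ends of the stated form.

**Theorem A.1.** *An irreducible HWZ subvariety has $I_C\ge\aleph_C$. Equality holds in exactly the following cases.*

* *(a) $\aleph_C=0$ and $C=\mathbb R\times\gamma$ with $\gamma$ polar. Here $\mathfrak M_C$ is a point.*
* *(b) $\aleph_C=1$ and $C=\mathbb R\times\gamma$ with $\gamma$ non-polar. Here $\mathfrak M_C$ is a circle, fixed by $\mathbb R$ and forming one $T$-orbit.*
* *(c) $\aleph_C=2$ and $C$ is an embedded cylinder invariant under a circle in $T$. Its labels are $\pm(p,p')$ with $|p'|>\kappa|p|$, and $p't-p\varphi$ is constant on it.*

*The equality $I_C=\aleph_C+1$ holds in exactly the following cases.*

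* *(d) $\aleph_C=1$, $C$ is embedded and invariant under a circle in $T$, and one of the following holds, where $(p,p')$ is the label of the non-polar end.*
  1. *$C$ is a disk and $(p,p')=(0,\pm1)$.*
  2. *$C$ is a cylinder, $p<0$ and $|p'|=\lceil\kappa|p|\rceil$. The other end is concave, at the polar orbit with the sign of $p'$.*
  3. *$C$ is a cylinder, $p>0$ and $|p'|=\lfloor\kappa p\rfloor$. The other end is convex, at the polar orbit with the sign of $-p'$.*
* *(e) $\aleph_C\in\{2,3\}$ and $C$ is an immersed thrice-punctured sphere with no polar ends, disjoint from $\theta\in\{0,\pi\}$.*

*In all five cases $D$ is onto, so $\mathfrak M_C$ is a smooth manifold. In (c) and (d) it is one $G$-orbit, diffeomorphic to $\mathbb R\times S^1$.*

**Theorem A.2.** *The components in (e) with $\aleph_C=2$ correspond bijectively to ordered pairs $P=(p,p')$, $Q=(q,q')$ such that:*

* *(a) $\Delta=pq'-p'q>0$;*
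* *(b) $q'-p'>0$ unless $p'q'>0$;*
* *(c) $P$ and $Q$ are admissible.*

*Each component is equivariantly diffeomorphic to $G$.*

**Theorem A.3.** *The components in (e) with $\aleph_C=3$ correspond bijectively to sets of three integer pairs that have an ordering $(P,Q,K)$ with $P+Q+K=0$, with $K=(k,k')$ obeying $|k'|>\kappa|k|$, and with $(P,Q)$ as in Theorem A.2. Such a set has exactly two such orderings.*

*Each component is equivariantly diffeomorphic to $(0,1)\times G$. Convergence on compact sets compactifies its quotient by $G$ to $[0,1]$. The two added points are the $G$-quotients of the components in Theorem A.2 given by the two orderings.*

Let $m_C$ be the number of double points of $C$, counted after perturbing to transverse double points if necessary.

**Theorem A.4.** *For $C$ as in Theorem A.2 or A.3, all singularities are transverse double points. They correspond to the lattice points interior to the triangle with vertices $0,P,P+Q$, and*
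$$2m_C=\Delta-\gcd(p,p')-\gcd(q,q')-\gcd(p+q,p'+q')+2 .$$
*This is also the number of $(\eta,\eta')\in S^1\times S^1$ with $1,\eta,\eta'$ distinct and $\eta^p\eta'^{\,q}=\eta^{p'}\eta'^{\,q'}=1$. The sphere is embedded if and only if either $\Delta$ divides both entries of one of $P,Q,P+Q$ (as happens when $\Delta\le2$), or $\Delta=4$ and all entries are even.*

The last alternative is missing from the embeddedness criterion in [T1], although the formula for $m_C$ there requires it. An example is $P=(2,0)$, $Q=(0,2)$.

The proof in [T1] transplants curves from $\mathbb C^*\times\mathbb C^*$, deforms the almost complex structure, analyzes limits of currents, and then obtains the $\aleph_C=3$ spheres by gluing. The sequels [T2, T3] treat all punctured spheres, again by deformation. I know of no other proof.

The construction here solves the equations directly on a fixed thrice-punctured sphere, with $(f,h)$ prescribed at one point. A reflection symmetry bounds the angles $(t,\varphi)$, and that bound alone controls all derivatives. Different choices of the point and the value give both kinds of sphere.

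Several ideas are borrowed. The index inequality, the count of critical points of $p't-p\varphi$, and averaging over a concave end all appear in [T1]. Inequality (2.5) is a form of the local energy inequality of Hutchings and Sullivan [HS]; see also [T2, C]. Schauder's theorem was used to construct pseudoholomorphic disks by Coupet, Sukhov and Tumanov [CST, ST]. Section 5 adapts Gromov's uniqueness argument for lines [G]. The picture in Sections 5(b) and 6(c) is familiar for lines and Harnack curves in $\mathbb C^*\times\mathbb C^*$; see [P, MR], and [B] for a pseudoholomorphic version.

Section 2 records the equations and constrains the ends. Section 3 computes the index and finds the disks and cylinders. Section 4 constructs the spheres, and Section 5 proves their uniqueness properties. Section 6 completes the proofs. The linear elliptic theory used throughout is in [GT].

## 2 The equations

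### (a) Periods

Write $\xi=(t,\varphi)$, $W=(f,h)$, $g_1=g$, $g_2=g\sin^2\theta$ and $e_\beta=(\cos\beta,\sin\beta)$. Call the cylinders $\theta=0,\pi$ the *poles*. Off the poles, a map is pseudoholomorphic exactly when
$$df=g_1*dt,\qquad dh=g_2*d\varphi .\tag{2.1}$$
The first equation holds at the poles too. An equivalent form is
$$\begin{aligned}N*dt&=-(1-3\cos^2\theta)\,ds+\sqrt6\cos\theta\sin\theta\,d\theta,\\ N*d\varphi&=-\sqrt6\cos\theta\,ds-(1-3\cos^2\theta)\,d\theta/\sin\theta .\end{aligned}\tag{2.2}$$

The *period* of an end that misses the poles is $V=\frac1{2\pi}\oint d\xi$, with $\tau$ increasing. Since $*d\tau=d\rho$, the period of a non-polar end is its label if the end is convex, and minus its label if it is concave. The periods of a curve that misses the poles sum to zero.

### (b) The extended system

The map $W$ identifies the strip of $(s,\theta)$, $0<\theta<\pi$, with the plane slit along the non-positive $f$-axis. The $g_j$ are homogeneous of degree one in $W$. The angle $\beta=\arg(f/g_1,h/g_2)$ is a function of $\arg W$ with positive derivative, and it lies in the same quadrant.

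It is convenient to close the slit. Fix a compact subinterval of $(-\beta_0,\beta_0)$ whose interior contains $[-\pi/2,\pi/2]$ and the arguments of the labels under discussion. Leave the $g_j$ unchanged on the corresponding sector. Extend $\arg W\mapsto\beta$ from this sector to a diffeomorphism of the circle that is the identity near $\pi$. Extend $g_1$ to a smooth positive function on $\mathbb R^2\setminus0$, homogeneous of degree one, and extend $g_2$ by $g_1/g_2=\tan\beta/\tan(\arg W)$. With these coefficients, (2.1) is the *extended system*.

Applying $d$ to (2.1) gives, in a conformal coordinate,
$$\nabla^2t=\frac{g_2}{g_1}\,\partial_hg_1\,\det\nabla\xi,\qquad \nabla^2\varphi=-\frac{g_1}{g_2}\,\partial_fg_2\,\det\nabla\xi ,$$
where $\nabla^2$ is the Laplacian. Hence
$$|\nabla^2\xi|\le c_0\,|\det\nabla\xi|,\tag{2.3}$$
where $c_0$ depends only on bounds for the gradients and ratios of the $g_j$. Computing $f\,dh-h\,df$ from (2.1) gives
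$$d\beta=m(\beta)*\det(e_\beta,d\xi),\tag{2.4}$$
with $m$ smooth, positive and periodic.

For a vector $V\neq0$, put $x_V=\det(V,\xi)$. The equations above show that $x_V$ and $\beta$ each satisfy an equation $\nabla^2x=Y\cdot\nabla x$ with $Y$ smooth. So they obey the strong maximum principle. A nonconstant solution of such an equation agrees near a critical point, to leading order, with a constant plus a harmonic polynomial [HW]. Its critical points are therefore isolated and of negative index, and those of index $-1$ are nondegenerate.

### (c) The ends of a pair of pants

Let $\Sigma=\mathbb C\setminus\{0,1\}$, with the punctures $0,1,\infty$ numbered $1,2,3$. A *pair of pants* is a solution of the extended system on $\Sigma$ with these properties:

* Its periods $V_1,V_2,V_3\in\mathbb Z^2$ are pairwise independent.
* The angle $\beta$ lifts to a real function.
* On end $j$, the functions $\xi-\tau V_j$, $\beta$ and $\log|W|-\lambda_j\rho$ converge exponentially to constants, with all derivatives, for some $\lambda_j$.

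Let $b_j$ be the limit of $\beta$ on end $j$. By (2.4), $V_j=\pm|V_j|e_{b_j}$. By (2.1), $\lambda_j$ is nonzero and has the same sign. The end is convex when this sign is $+$. The $b_j$ are distinct modulo $\pi$.

**Lemma 2.1.** *Number the ends so that $b_1<b_2<b_3$. Then $\beta(\Sigma)=(b_1,b_3)$, ends 1 and 3 are convex, and $b_2-b_1$ and $b_3-b_2$ are less than $\pi$. End 2 is concave if $b_3-b_1<\pi$, and convex otherwise.*

*Proof.* The first claim is the maximum principle. Let $b\ne b_2$ be a regular value in $(b_1,b_3)$. On the oriented boundary of $\{\beta>b\}$ the form $*d\beta$ is negative, so $\det(e_b,d\xi)$ is positive by (2.4). Stokes' theorem gives
$$\sum_{b_j>b}\det(e_b,V_j)>0 .\tag{2.5}$$
Thus $\det(e_b,V_3)>0$ for almost all $b\in(b_2,b_3)$. This forces $V_3=|V_3|e_{b_3}$ and $b_3-b_2<\pi$. Likewise $\det(e_b,V_1)<0$ for almost all $b\in(b_1,b_2)$, so $V_1=|V_1|e_{b_1}$ and $b_2-b_1<\pi$.

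Finally, write $V_2=\lambda e_{b_2}$. The identity $\det(V_1,V_2)=-\det(V_1,V_3)$ reads $\lambda\sin(b_2-b_1)=-|V_3|\sin(b_3-b_1)$, which gives the sign of $\lambda$. ∎

Define a *type* to be a triple $\mathbf V=(V_1,V_2,V_3)$ of one of two kinds:

* **II.** $(P,-P-Q,Q)$, with $P,Q$ admissible and $0<\arg Q-\arg P<\pi$.
* **III.** Three pairwise independent admissible pairs with sum zero, in order of increasing argument.

In kind III the vectors lie in no closed half-plane. So consecutive arguments differ by less than $\pi$, and the extreme ones by more than $\pi$.

By Lemma 2.1, the periods of a pair of pants in $X$ form a type, and $\aleph_C$ is 2 or 3 according to its kind. Let $\mathfrak M(\mathbf V)$ be the set of images of the pairs of pants in $X$ of type $\mathbf V$.

These images are HWZ subvarieties, by Stokes' theorem. The maps are generically injective: the underlying generically injective curve has at least three ends because the $b_j$ differ, so Riemann–Hurwitz forces degree one. An automorphism of $\Sigma$ fixing the punctures is trivial. Hence the image determines the map, and $G$ acts freely on $\mathfrak M(\mathbf V)$.

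## 3 The index, disks and cylinders

This section proves Theorem A.1, except for the immersion claim in (e), which is part of Proposition 5.1.

### (a) Polar ends

By the symmetry $(\theta,\varphi)\mapsto(\pi-\theta,-\varphi)$, it suffices to treat $\theta=0$. Let $y(\theta)$ be a primitive of $(3\cos^2\theta-1)/(N\sin\theta)$. It is $\log\theta$ plus a smooth even function, so $\zeta=e^{y-i\varphi}$ is a smooth coordinate on $S^2$ near $\theta=0$. The second equation of (2.2) becomes
$$\bar\partial\zeta=(\sqrt6\cos\theta/N)\,\zeta\,\bar\partial s ,\tag{3.1}$$
and the coefficient in parentheses is $\kappa$ at the pole.

On a polar end, $s=v\rho+O(1)$, where $v\ne0$ is the period of $t$. The function $F=e^{-\kappa s}\zeta$ satisfies $|\bar\partial F|\le c|z|^{\delta-1}|F|$ for some $\delta>0$, and this coefficient is in $L^r$ for some $r>2$. By the similarity principle, $F$ is a continuous nowhere zero function on the disk times a holomorphic function on the punctured disk. The latter has polynomial growth. Unless $C$ is the pole itself, it follows that
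$$\zeta=e^{\kappa s}z^n(a+o(1)),\qquad a\ne0,\quad n\in\mathbb Z .\tag{3.2}$$
Since $\zeta\to0$, we have $n\ge\lceil\kappa v\rceil$. Also, the far part of the end misses the pole, its period is $V=(v,-n)$, and $x_V$ has a limit on it.

### (b) The index

The Riemann–Roch formula for punctured curves [W, §§1–2] is
$$I_C=-\chi+2c_1+\sum_E\mu_E .$$
Here $\chi$ is the Euler characteristic of the punctured surface, and $c_1$ is the Chern number of $u^*TX$ relative to trivializations on the ends $E$.

The Conley–Zehnder term $\mu_E$ is read from the limit of the normal operator on $E$. This has solutions $e^{\lambda\rho}e(\tau)$. Each integer is the winding number of exactly two independent ones, and $\lambda$ decreases as the winding number increases [HWZ]. Let $n_0$ be the least winding number that occurs with $\lambda\le0$. Then $\mu_E=1-2n_0$ if both solutions with that winding number have $\lambda\le0$, and $\mu_E=-2n_0$ otherwise.

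On a non-polar end, use the $T$-invariant trivialization. One solution of winding number zero moves the orbit within its torus, and has $\lambda=0$. The other varies $\beta$ in the equation $\beta_\rho=m(\beta)\det(e_\beta,V)$. It decays on a convex end and grows on a concave one. So $\mu_E$ is 1 or 0, respectively.

On a polar end, trivialize by $\partial_\zeta$. By (3.1) the solutions are the complex multiples of $e^{\kappa v\rho}z^n$, so $\mu_E=1-2\lceil\kappa v\rceil$. In particular, a pole has $I_C=3-3=0$.

For any other $C$, compute $c_1$ with the section $\partial_t\wedge\partial_\varphi$ of $\Lambda^2_{\mathbb C}TX$. It vanishes only on the poles, and there like $\zeta$. Thus $c_1=\iota+\sum n_E$, where $\iota\ge0$ counts intersections with the poles, each with positive multiplicity, and $n_E$ is the exponent in (3.2). If $\nu$ is the number of non-polar ends, the result is
$$I_C-\aleph_C=\nu-2+2\ell,\qquad \ell=\text{genus}+\iota+\sum_{E\text{ polar}}\bigl(1+n_E-\lceil\kappa v_E\rceil\bigr).\tag{3.3}$$
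Each polar end contributes at least 1 to $\ell$.

### (c) Invariant cylinders

Let $P=(p,p')$ be primitive. The integral surfaces of the plane field spanned by $P$ and $JP$ are embedded cylinders. They have $\xi=\tau P+\text{const}$ and, by (2.2),
$$\begin{aligned}N\theta_\rho&=\sin\theta\,\bigl(\sqrt6\,p\cos\theta-p'(1-3\cos^2\theta)\bigr),\\ Ns_\rho&=-p(1-3\cos^2\theta)-\sqrt6\,p'\cos\theta\sin^2\theta .\end{aligned}\tag{3.4}$$

**Lemma 3.1.** *If $C$ has genus zero, misses the poles, and has all periods parallel to $P$, then $C$ is one of these cylinders.*

*Proof.* The function $x_P$ is single-valued and has a limit on each end. If it is not constant, some regular level contains a circle, along which $*dx_P>0$ for a suitable orientation. By (2.2), $*dx_P=A(\theta)ds+B(\theta)d\theta$, where $A$ and $B$ have no common zero. The circle can cross a given zero of $A$ in one direction only, so it meets none. But then the exact form $ds+(B/A)d\theta$ is nowhere zero on the circle, which is impossible. So $x_P$ is constant, and $C$ is tangent to $P$ and $JP$. ∎

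Modulo $G$, these cylinders correspond to the trajectories in $(0,\pi)$ of the first equation of (3.4). All zeros of that equation in $[0,\pi]$ are simple, so the trajectories converge exponentially. The constant ones give the non-polar cylinders $\mathbb R\times\gamma$.

Every other trajectory has a non-polar limit, since one of $\pm P$ is admissible. Choose the sign of $P$ so that this limit is $\beta=\arg P$. It is attracting, so the end is convex. There are two trajectories with this limit, one on each side. Such a trajectory comes either from a pole or from $\beta=\arg(-P)$. The latter happens on one side exactly when $-P$ is also admissible, that is, when $|p'|>\kappa|p|$. Both ends are then convex.

A trajectory comes from $\theta=0$ exactly when $\kappa p+p'>0$. If $p\ne0$, it gives a polar end with $(v,n)=(-p,p')$, concave for $p<0$ and convex for $p>0$.

### (d) Proof of Theorem A.1

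The poles give case (a). Let $C$ be any other curve with $I_C\le\aleph_C+1$, so that $\nu+2\ell\le3$. It has at least one end, since $X$ is exact. If it misses the poles it has at least two, since the periods are nonzero and sum to zero. By (3.3), only four possibilities remain.

* **$\ell=0$, $\nu=2$.** Then $I_C=\aleph_C$, and Lemma 3.1 gives (b) or (c).
* **$\ell=0$, $\nu=3$.** Then $I_C=\aleph_C+1$. By Lemma 3.1 the periods are not all parallel, so they are pairwise independent. Lemma 2.1 gives (e).
* **$\ell=\iota=1$, $\nu=1$.** Then $I_C=\aleph_C+1$ and the domain is a plane. The function $t$ is real-valued, has a limit at infinity, and solves $d(g*dt)=0$. So $t$ and $f$ are constant, and $f<0$ because $C$ meets a pole. Each such level set of $(t,f)$ consists of two embedded disks, with labels $(0,\pm1)$. This is (d1).
* **$\ell=1$, $\nu=1$, and there is one polar end.** Then $I_C=\aleph_C+1$, and Lemma 3.1 applies. For the pole $\theta=0$, the condition $\ell=1$ says $p'=\lceil-\kappa p\rceil$. Together with its mirror image, this gives (d2) and (d3).

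Conversely, (3.3) shows that every listed curve has the stated index.

For surjectivity, use the linear automatic transversality criterion [W, §2]. It says that a Cauchy–Riemann operator of index $I\ge0$ on a line bundle over a punctured sphere is onto if $I+2$ exceeds the number of ends with $\mu_E$ even. The listed curves are immersed, so $D$ is such an operator on the normal bundle. The even ends are the concave non-polar ones, and there is at most one. So $D$ is onto.

In cases (a)–(d), the discrete data determine $C$ up to $G$, so $\mathfrak M_C$ is one orbit. The stabilizer is $G$ in (a), $\mathbb R\times S^1$ in (b), and $S^1$ in (c) and (d). ∎

## 4 Existence

This section proves the following result, together with a compactness statement for use in Section 6.

**Proposition 4.1.** *$\mathfrak M(\mathbf V)$ is nonempty for every type $\mathbf V$.*

### (a) A gradient estimate

**Lemma 4.2.** *If a smooth map $\xi$ from the unit disk to $\mathbb R^2$ satisfies (2.3) and $|\xi|\le L$, then $|\nabla\xi(0)|\le c(c_0,L)$.*

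*Proof.* Let $w=|\xi|^2/2$. Resolving $\nabla\xi$ along $\xi$ and its perpendicular gives $|\xi|\,|\det\nabla\xi|\le|\nabla w|\,|\nabla\xi|$. Hence
$$\nabla^2w\ge|\nabla\xi|^2-c_0|\nabla w||\nabla\xi|\ge\tfrac12|\nabla\xi|^2-\tfrac12c_0^2|\nabla w|^2 .$$
Take $c_0>0$ and put $a=c_0^2/2$. The usual exponential substitution gives
$$\nabla^2e^{aw}\ge\tfrac a2|\nabla\xi|^2 .\tag{4.1}$$

Suppose the lemma fails along a sequence. Rescale each map about a maximum point of $(\frac12-|z|)|\nabla\xi|$. This gives maps on disks exhausting $\mathbb C$, with $|\nabla\xi|\le2$ and $|\nabla\xi(0)|=1$. Both (2.3) and (4.1) are scale invariant. The Laplacians are therefore bounded, and a subsequence converges in $C^1_{\rm loc}$ to a bounded map satisfying (4.1) weakly. A bounded subharmonic function on $\mathbb C$ is constant. So (4.1) forces $\nabla\xi=0$ in the limit, a contradiction. ∎

### (b) Symmetric solutions

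Give $\Sigma$ a conformal metric that is cylindrical on the ends and invariant under $z\mapsto\bar z$. The multivalued function
$$\xi_0=V_1\arg z+V_2\arg(z-1)$$
has periods $V_1,V_2,V_3$ and bounded gradient. On the upper half-plane $\mathbb H$, take both arguments in $(0,\pi)$. There $|\xi_0|\le L=\pi(|V_1|+|V_2|)$.

Let $\mathcal S$ be the set of solutions $(\xi,W)$ of the extended system on $\Sigma$ such that:

* $W$ is even under conjugation;
* $\xi-\xi_0$ is an odd $\mathbb R^2$-valued function whose components are bounded by $2L$.

Lemma 4.2 bounds $\nabla\xi$ uniformly on $\mathcal S$. Then (2.1) bounds the gradients of $\log|W|$ and $\beta$, and elliptic bootstrapping bounds all higher derivatives. Consequently,

$$\mathcal S\text{ is compact in }C^\infty_{\rm loc}\text{, modulo rescaling }W.\tag{4.2}$$

**Lemma 4.3.** *For any $z_0\in\Sigma$ and $W_0\ne0$, some member of $\mathcal S$ has $W(z_0)=W_0$.*

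*Proof.* **Step 1.** Truncate the domain and the coefficients. Let $\Sigma_n$ be $\Sigma$ with the part $\rho>n$ of each end removed. Choose a smooth function $\chi_n$ on $[0,\infty)$ with $|\chi_n'|\le1$ that is constant near 0, equals $r$ for $r\in[1/n,n]$, and is within a factor 2 of $\min(\max(r,1/n),n)$.

The functions $\chi_n\circ g_j$ are smooth on $\mathbb R^2$ and lie between positive constants. Their gradients and ratios are bounded independently of $n$.

**Step 2.** Given an even $w\in L^2(\Sigma_n;\mathbb R^2)$, put $a_j=\chi_n(g_j(w))$. Solve the two scalar linear Dirichlet problems
$$d(a_1*dt)=0,\qquad d(a_2*d\varphi)=0,\qquad \xi-\xi_0\in H^1_0(\Sigma_n).$$
By uniqueness, $\xi-\xi_0$ is odd. So the closed forms $a_1*dt$ and $a_2*d\varphi$ are invariant under conjugation. Conjugation acts by $-1$ on the first cohomology of $\Sigma_n$, so these forms are exact. Let $W=(f,h)$ be their primitives, normalized to have mean $W_0$ on the disk of radius $1/n$ about $z_0$. Then $W$ is even.

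The map $w\mapsto W$ has image bounded in $H^1$. It is continuous in $L^2$, because solutions of these Dirichlet problems converge in $H^1$ when the coefficients converge in measure between fixed positive bounds. Schauder's theorem gives a fixed point.

The fixed point solves (2.1) with coefficients $\chi_n\circ g_j$. Its components satisfy $d(a_1^{-1}*df)=d(a_2^{-1}*dh)=0$. So they are Hölder continuous in the interior by the De Giorgi–Nash theorem, and the solution is then smooth by bootstrapping.

**Step 3.** Let $n\to\infty$. By oddness, $\xi=\xi_0$ on the whole boundary of $\Sigma_n\cap\mathbb H$. The maximum principle gives $|t|,|\varphi|\le L$ on that domain. So the components of $\xi-\xi_0$ are bounded by $2L$ on $\Sigma_n$.

By Step 1, (2.3) holds with a constant independent of $n$. Lemma 4.2 therefore bounds $\nabla\xi$ on $\Sigma_{n-1}$, uniformly in $n$. It follows that $|\nabla W|\le c(|W|+1/n)$ there. Hence $W(z_0)\to W_0$, and on each compact set $|W|$ stays between positive constants. The truncation is thus inactive on that set for large $n$. A subsequence converges in $C^\infty_{\rm loc}$ to the required solution. ∎

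### (c) The ends

**Lemma 4.4.** *Every member of $\mathcal S$ is a pair of pants. On an end with period $V$,*
$$\beta_\rho=m(\beta)\det(e_\beta,V)+O(e^{-\delta\rho}),\qquad\beta_\tau=O(e^{-\delta\rho}),\tag{4.3}$$
*where $\delta>0$ and the constants are uniform on $\mathcal S$.*

*Proof.* Since $W$ is even, it has winding number zero on each end. So $\beta$ lifts to a real function.

On an end, write $\xi=\tau V+\text{const}+\eta$ with $\eta$ odd and periodic in $\tau$. Then $\eta$ is uniformly bounded and vanishes at $\tau=0,\pi$. Put $x=\det(V,\eta)$. Since $|\det\nabla\xi|\le c|\nabla x|$, (2.3) gives $|\nabla^2\eta|\le c|\nabla x|$. In particular, $|\nabla^2x|\le c|\nabla x|$.

Let $M(r)=\sup_{\rho\ge r}|x|$. The functions $M(r)\pm x$ are non-negative on $\rho\ge r$ and equal $M(r)$ along $\tau=0$. Harnack's inequality gives $M(r+1)\le(1-\varepsilon)M(r)$ with $\varepsilon>0$ uniform. So $x$ decays exponentially. By interpolation with the bounds on higher derivatives, so does $\nabla x$.

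Thus $\nabla^2\eta=O(e^{-\delta\rho})$, where we may take $\delta<\frac12$. Compare the components of $\eta$ on the half-strip $0<\tau<\pi$ with a multiple of the supersolution $e^{-\delta\rho}\cos(\frac\tau2-\frac\pi4)$. This shows that $\eta$ decays exponentially, and by interpolation so do its derivatives. Now (2.4) gives (4.3), after decreasing $\delta$.

For large $\rho$, (4.3) lets $\beta$ cross a given value with $\det(e_\beta,V)\neq0$ in one direction only. So $\beta$ converges to a zero of $\det(e_\beta,V)$. The zero is simple, so the convergence is exponential. Finally, (2.1) gives the required behavior of $\log|W|$. ∎

### (d) Proof of Proposition 4.1

**Kind III.** Let $b_1<b_2<b_3$ be the arguments of the $V_j$. By Lemma 4.3, some member of $\mathcal S$ has $\beta=b_2$ at some point. By Lemmas 4.4 and 2.1, its range $\beta(\Sigma)$ is an open interval of length less than $2\pi$, whose endpoints are congruent modulo $2\pi$ to two of the $b_j$. The only such interval containing $b_2$ is $(b_1,b_3)$. So the solution stays in the unchanged sector and has type $\mathbf V$.

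**Kind II.** Let $b=\arg(P+Q)$. On the end with period $-P-Q$, (4.3) reads
$$\beta_\rho=m(\beta)\,|P+Q|\sin(\beta-b)+O(e^{-\delta\rho}).$$
There is thus a uniform $\rho_0$ beyond which $\beta$, followed along $\tau=0$, cannot enter the interval $|\beta-b|<\pi/2$ from outside.

Use Lemma 4.3 to choose $u_n\in\mathcal S$ with $\beta=b$ at the point $(\rho,\tau)=(n,0)$ of this end. Then $|\beta-b|\le\pi/2$ on $[\rho_0,n]\times\{0\}$. By (4.2), there is a limit in $\mathcal S$ that obeys this bound on the whole ray. On this end of the limit, $\beta$ therefore tends to $b$, and the end is concave.

By Lemma 2.1 it is the middle end, and $\beta(\Sigma)=(\arg P,\arg Q)$. So the solution stays in the unchanged sector and has type $\mathbf V$. ∎

## 5 Uniqueness

Fix a type $\mathbf V$. Let $\Lambda=\mathbb ZV_1+\mathbb ZV_2$ and $\tilde T=\mathbb R^2/2\pi\Lambda$, a finite cover of $T$. A pair of pants of type $\mathbf V$ lifts to $\mathbb R\times(0,\pi)\times\tilde T$. Call such a lift a *line*. As in Section 2(c), a line is determined by its image, and $\mathbb R\times\tilde T$ acts freely on lines.

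### (a) Intersections of lines

**Proposition 5.1.** *Lines are embedded. Two distinct lines meet in at most one point, and they are transverse there.*

*Proof.* Recall positivity of intersections [MW]. For generically injective curves $u,u'$ with distinct images, the pairs $(z,z')$ with $u(z)=u'(z')$ are isolated. Each has local intersection number at least 1, with equality only when the two branches are immersed and transverse. In particular, intersections persist under small translations.

**Step 1.** The *phase* of end $j$ is the limit of $x_{V_j}$, modulo $2\pi\det(V_1,V_2)$. Suppose that two lines have different phases on each of the three ends. We show that their intersection number is 1.

In the $(s,\beta)$ strip, end $j$ of either line approaches a horizontal ray at height $b_j$. Choose an embedded tripod whose legs end along these rays. Push it off itself to get a second tripod that crosses the first exactly once. The crossing involves legs with different numbers $i\ne j$.

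Map $\Sigma$ to each tripod by collapsing a compact core to the vertex, and the circles $\rho=\text{const}$ to the points of the legs. Homotope the $(s,\beta)$ components of the two lines linearly to these two maps, leaving the $\xi$ components alone. The homotopies are proper, and intersections stay in a compact set. Indeed, far out, ends with different numbers are separated by $\beta$, and ends with the same number by their phases.

After the homotopy, all intersections lie over the crossing point. Over it the two surfaces are loops in $\tilde T$ with classes $V_i$ and $V_j$. These form a basis of $\Lambda$, so the intersection number is $\pm1$. By positivity it is 1.

**Step 2.** For any two distinct lines, an arbitrarily small translation makes all three phases differ. Since intersections persist, their local intersection numbers sum to at most 1.

**Step 3.** Suppose that a point of a line is a critical value or has two preimages. The function $\beta$ has no local extrema, so the line contains a different point with the same $\beta$. The translation taking the second point to the first produces a distinct line, which meets the original with total multiplicity at least 2. This contradicts Step 2. ∎

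### (b) Symmetry

Let $U$ be a vector parallel to no $V_j$. Far out on each end, $dx_U$ is close to a nonzero multiple of $d\tau$. So the indices of its zeros sum to $\chi(\Sigma)=-1$. By Section 2(b), there is exactly one zero $z_U$, and it is nondegenerate. The tangent plane there is spanned by $U$ and $JU$. Proposition 5.1 therefore implies:

$$\text{A line }u\text{ is determined by the point }u(z_U).\tag{5.1}$$

Let $\Pi$ be the triangle with vertices $0$, $V_2$ and $V_1+V_2$.

**Proposition 5.2.** *Every line has a $\tilde T$-translate that belongs to $\mathcal S$. For this translate, $\xi/\pi$ is a diffeomorphism from $\mathbb H$ onto the interior of $\Pi$.*

*Proof.* The reflection $r\colon\xi\mapsto2\xi(z_U)-\xi$ reverses $J$. So $z\mapsto r(u(\bar z))$ is a line of the same type. It has the same distinguished point as $u$, and so equals $u$ by (5.1).

Thus $W$ is even and, after a translation, $\xi-\xi_0$ is odd. On the three real intervals bounding $\mathbb H$, the values of $\xi/\pi$ are then the vertices of $\Pi$. At the punctures, $\xi/\pi$ accumulates only on the sides of $\Pi$.

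If $\det\nabla\xi$ vanishes at a point, then so does $dx_V$ for some $V\ne0$. When $V$ is parallel to no $V_j$, this zero is unique, so it is real by symmetry. For the remaining $V$, the zero is isolated and has nonzero index. It therefore persists as $V$ varies, and is again real.

So $\xi/\pi$ is a local diffeomorphism on $\mathbb H$. Its image is a bounded open set whose boundary lies in $\partial\Pi$, and hence it lies in the interior of $\Pi$. As a map to that interior it is proper. It is therefore a covering, and so a diffeomorphism. This also gives the bound in the definition of $\mathcal S$. ∎

### (c) A concave end

**Proposition 5.3.** *For a type of kind II, any two lines are translates of each other.*

*Proof.* Normalize the lines $u$ and $\hat u$ as in Proposition 5.2. Their corresponding ends then have the same limit orbits. On the interval $(-\infty,0)$, both have $\xi=\pi(V_1+V_2)$, and on both $\beta$ takes every value in $(b_1,b_3)$. After translating $\hat u$ in $s$, the lines therefore meet. If they coincide, we are done. Otherwise we find a second intersection on the concave end.

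Let $(v,v')$ be the period of that end. Assume $v\ne0$; if $v=0$, exchange the roles of $(t,f)$ and $(\varphi,h)$, and use $\cot$ in place of $\tan$ below. The universal cover of the end of $u$ is a graph $\varphi(t,f)$, $h(t,f)$ over $t\in\mathbb R$ and small $f$ of one sign. The same holds for $\hat u$, and the lifts can be chosen so that $\varphi-\hat\varphi\to0$ as $f\to0$.

Put $w=h/f$. The ratio $g_1/g_2$ is a positive function of $w$; let $\Phi(w)$ be a primitive. By (2.1),
$$\varphi_t=\frac{g_1}{g_2}\,h_f=\tan\beta+f\,\partial_f\Phi(w).$$
Average over a period in $t$, writing $\langle\cdot\rangle$ for the mean. The left side averages to $v'/v$ for both lines, so
$$f\,\partial_f\bigl\langle\Phi(w)-\Phi(\hat w)\bigr\rangle=-\bigl\langle\tan\beta-\tan\hat\beta\bigr\rangle .$$
Both $\Phi$ and $\tan\beta$ increase with $w$. If $w>\hat w$ for all small $|f|$, then the mean on the left is positive and increases as $|f|\to0$. But it tends to zero. The same argument excludes $w<\hat w$.

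So $h=\hat h$ at points arbitrarily far out on the end. There are therefore translations $\gamma_n\to0$ of $\varphi$ such that $\hat u+\gamma_n$ meets $u$ at points tending to infinity. For large $n$, it also meets $u$ near the first intersection. By Proposition 5.1, $\hat u+\gamma_n=u$. ∎

## 6 The moduli spaces of thrice-punctured spheres

By Section 3, the curves in case (e) are those in the sets $\mathfrak M(\mathbf V)$. Each such set is a union of components of $\mathfrak M$. It is a smooth manifold, of dimension 3 for kind II and 4 for kind III. It is nonempty by Proposition 4.1.

### (a) Proof of Theorem A.2

For kind II, $G$ acts freely on $\mathfrak M(\mathbf V)$, and it acts transitively by Proposition 5.3. So $\mathfrak M(\mathbf V)$ is one component, equivariantly diffeomorphic to $G$.

It remains to match the conditions. For admissible $P$ and $Q$, the inequality $\Delta>0$ says that $\arg Q-\arg P$ lies in $(0,\pi)$ or in $(-2\pi,-\pi)$. In the second case $p'>0>q'$, and (b) fails. In the first case, either $p'q'>0$ or $\arg P\le0\le\arg Q$, and (b) holds. So (a)–(c) describe exactly the types of kind II. ∎

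### (b) Proof of Theorem A.3

A set as in the theorem consists of pairwise independent admissible pairs, so it gives a type of kind III. Conversely, in such a type the ordered pairs that satisfy Theorem A.2 are exactly $(V_1,V_2)$ and $(V_2,V_3)$. For each, $K$ and $-K=P+Q$ are both admissible, so $|k'|>\kappa|k|$. These are the two orderings.

Fix $U$ as in Section 5(b). The map
$$\mathfrak M(\mathbf V)\to\mathbb R\times(0,\pi)\times T,\qquad C\mapsto u(z_U),$$
is equivariant. It is smooth because $z_U$ is nondegenerate, and injective by (5.1). Hence $\mathfrak M(\mathbf V)$ is equivariantly diffeomorphic to $\mathcal N\times G$, where $\mathcal N$ is the 1-manifold on which $s,t,\varphi$ vanish at $z_U$. The function $\Theta(C)=\beta(z_U)$ is continuous and injective on $\mathcal N$. It is thus a homeomorphism onto a nonempty bounded open set $O\subset\mathbb R$.

Suppose that $\Theta(C_n)$ tends to a boundary point of $O$. By Proposition 5.2 and (4.2), translates of a subsequence converge in $C^\infty_{\rm loc}$ to a member of $\mathcal S$ with $b_1\le\beta\le b_3$, where $b_j=\arg V_j$. The limit is a pair of pants by Lemma 4.4. Its zero $z_U$ is nondegenerate, so its value of $\Theta$ is the given boundary point.

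By Lemma 2.1, the range of $\beta$ on the limit is $(b_1,b_3)$, $(b_1,b_2)$ or $(b_2,b_3)$. In the first case the limit lies in $\mathfrak M(\mathbf V)$, which is impossible since $O$ is open. So the limit is a sphere from Theorem A.2, with $(P,Q)$ equal to $(V_1,V_2)$ or $(V_2,V_3)$. Each of these is unique modulo $G$, and so has a single value of $\Theta$.

Thus $O$ has at most two boundary points. Being nonempty, bounded and open, it is an interval, and both values occur as its endpoints. So $\mathcal N$ is diffeomorphic to $(0,1)$. The same argument shows that, as $\Theta$ tends to either endpoint, the curves converge modulo $G$ to the corresponding $\aleph_C=2$ sphere. ∎

### (c) Proof of Theorem A.4

Lift $C$ to a line $u$, normalized as in Proposition 5.2. Suppose that $W(z)=W(z')$ with $z\ne z'$, and put $\gamma=\xi(z)-\xi(z')\in\tilde T$. Since $u$ is embedded, $\gamma\ne0$. By symmetry,
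$$u(z)=u(z')+\gamma\qquad\text{and}\qquad u(\bar z')=u(\bar z)+\gamma .$$
The lines $u$ and $u+\gamma$ meet at most once. So $z'=\bar z$, and the intersection is transverse.

The singular points of $C$ are therefore transverse double points. There is one for each $z\in\mathbb H$ at which $\xi(z)-\xi(\bar z)=2\xi(z)$ lies in $2\pi\mathbb Z^2$. By Proposition 5.2, these correspond to the interior lattice points of $\Pi$. Up to a lattice translation and a sign, $\Pi$ is the triangle with vertices $0,P,P+Q$. Pick's formula now gives the stated value of $2m_C$.

The solutions of $\eta^p\eta'^{\,q}=\eta^{p'}\eta'^{\,q'}=1$ form a group of order $\Delta$. Its subgroups $\eta'=1$, $\eta=1$ and $\eta=\eta'$ have the three greatest common divisors as their orders, and any two meet only in the identity. The complement of their union thus has $2m_C$ elements.

Finally, let $d_1\ge d_2\ge d_3$ be the three greatest common divisors. Then $d_1d_2$ divides $\Delta$. If $m_C=0$, then
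$$d_1d_2\le\Delta=d_1+d_2+d_3-2\le d_1+2d_2-2,$$
so $(d_1-2)(d_2-1)\le0$. Either $d_2=d_3=1$ and $\Delta=d_1$, or $d_1=d_2=2$. In the latter case the third pair is also even, and $\Delta=4$. Conversely, if $\Delta$ divides some $d_j$, then $d_1=\Delta$ and $d_2=d_3=1$. If $\Delta=4$ and all entries are even, then each $d_j$ is 2. Both give $m_C=0$. ∎
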